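\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{art}[theo]{}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
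\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pw}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\sSp}{sSp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{Coherent modules on semi-affinoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field.
Christian Kappen conjectured that Kiehl's theorem on coherent modules does not extend to uniformly rigid $K$-spaces.
We prove this conjecture and determine the exact range of the theorem: every coherent module on a semi-affinoid $K$-space $X$ comes from a finite module if and only if each irreducible component of $X$ is affinoid or has dimension at most one.
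On all other semi-affinoid spaces we construct counterexamples which are vector bundles, in every rank $r\geq 2$.
We also show that a vector bundle on a reduced semi-affinoid space comes from a finite module exactly when it can be defined by power-bounded transition matrices.
It follows that the proper mapping theorem and the existence of formal models both fail in uniformly rigid geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field which is complete for a non-trivial discrete valuation, with valuation ring $R$, uniformizer $\pi$ and residue field $k$.
The characteristics of $K$ and $k$ are arbitrary.
A basic theorem of Reinhardt Kiehl \cite{KieAB} says that a coherent sheaf on an affinoid space is associated to a finite module over its affinoid algebra.
Open polydiscs are not affinoid, and neither are most tubes of closed subsets in formal schemes.
These spaces nevertheless come with natural Noetherian rings of bounded functions.
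The rings in question are the \emph{semi-affinoid $K$-algebras}, that is, the quotients of the rings
\[ R\langle T_1,\ldots,T_m\rangle\pw{S_1,\ldots,S_n}\otimes_RK. \]
This article determines when finite modules over such rings can be glued.

\subsection*{A conjecture of Christian Kappen}
In \cite{Kap}, Kappen attaches to a semi-affinoid algebra $\cA$ a locally G-ringed space $\sSp\cA$, called a semi-affinoid space, and he glues these to obtain \emph{uniformly rigid spaces}.
For example, the open unit polydisc $\BB^n=\sSp(R\pw{S_1,\ldots,S_n}\otimes_RK)$ is quasi-compact in this theory, and its global functions are the bounded analytic functions.
Kappen proves the analogue of Tate's acyclicity theorem \cite[Theorem 2.41]{Kap}.
Hence a finite $\cA$-module defines a coherent sheaf on $\sSp\cA$, and the sheaves obtained in this way are called \emph{associated}.
He also proves that coherent ideals are associated \cite[Theorem 1.3]{Kap}, and more generally coherent submodules of associated modules.
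He leaves the case of arbitrary coherent modules open and predicts the following.

\bigskip
\noindent
{\bf Conjecture} \cite[Conjecture 3.7]{Kap}{\bf .}
\emph{There is a coherent module on a semi-affinoid space which is not associated.}

\bigskip
\noindent
The problem is also recorded by Kiran Kedlaya and Ruochuan Liu in \cite[\S 1.2]{KL2}.
To our knowledge, no such module has been found so far.

\subsection*{Main result}
We prove the conjecture over every field $K$ as above, and we find all the spaces on which Kiehl's theorem remains true.

\bigskip
\noindent
{\bf Theorem \ref{theo:main}.}
\emph{Let $X$ be a semi-affinoid $K$-space and let $r\geq2$. The following are equivalent.}
\begin{enumerate}[(i)]
\item \emph{Every coherent $\cO_X$-module is associated.}
\item \emph{Every vector bundle of rank $r$ on $X$ is associated.}
\item \emph{$H^1(X,\cF)=0$ for every coherent $\cO_X$-module $\cF$.}
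\item \emph{Every irreducible component of $X$ is affinoid or has dimension at most $1$.}
\end{enumerate}

\bigskip
\noindent
When (iv) fails, the counterexamples are very far from being associated.
If $X$ is reduced, irreducible, not affinoid and of dimension at least $2$, we obtain vector bundles of every rank $r\geq 2$ without any nonzero global section (Theorem \ref{theo:nosection}).
This applies to the open bidisc.

The simplest example lives on the product of the open unit disc, with coordinate $S$, and the closed unit disc, with coordinate $T$.
Put $t=T/(1-T)$, choose a prime $n$ which is invertible in $k$, and glue the trivial bundles of rank $2$ on $\{|1-T|=1\}$ and $\{|T|=1\}$ by the matrix
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{S}{\pi}\begin{pmatrix}h&h^2\\-1&-h\end{pmatrix},
\qquad h=(1+St^{-n}+St^{n})^{1/n}.
\]
A nonzero section would force the reduction of $h$ modulo $\pi$ to extend meromorphically to one of the two charts, and ramification at $t=0$ and $t=\infty$ prevents this.
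On a general $X$ we create the same situation on a blow-up.
There we must keep track of a component of the locus $\pi=0$, although such components can split under formal localization.
We do this by using that normality is preserved by completions of excellent rings, which turns irreducibility into a question of connectedness.

\subsection*{Coherent modules and formal models}
Kiehl's theorem has a substitute which is valid in all dimensions.
Let $\cO_X^\circ$ be the sheaf of functions of absolute value at most $1$.

\bigskip
\noindent
{\bf Theorem \ref{theo:integral}.}
\emph{A vector bundle of rank $r$ on a reduced semi-affinoid space $X$ is associated if and only if it can be defined by transition matrices in $\GL_r(\cO^\circ_X)$.}

\bigskip
\noindent
Its proof relies on a result of Florent Martin \cite[Lemma 6.3]{Mar}, which identifies the power-bounded functions on the formal open subsets of the canonical model.
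We also obtain the following facts, the first two of which contrast with theorems of Kiehl \cite{KieEnd} and Michel Raynaud \cite{Ray} in rigid geometry.
\begin{enumerate}[--]
\item The direct image of a vector bundle under the projection $\PP^1\times\BB^1\to\BB^1$ need not be coherent (Corollary \ref{cor:image}).
\item There are projective bundles over $\BB^2$ which have no formal model locally of formally finite type (Corollary \ref{cor:nomodel}).
\item On suitable tubes in the closed bidisc, even line bundles need not be associated (Example \ref{ex:triangle}).
\end{enumerate}

\subsection*{Organisation of the paper}
Section \ref{section:prelim} collects what we need about semi-affinoid spaces.
The counterexamples are constructed in section \ref{section:nosection}, where Proposition \ref{prop:line} already proves the conjecture.
Section \ref{section:curves} completes the proof of Theorem \ref{theo:main}.
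Section \ref{section:integral} contains Theorem \ref{theo:integral} and its application to formal models.
Line bundles and descent are discussed in section \ref{section:remarks}.

\section{Semi-affinoid spaces and their coverings}
\label{section:prelim}

\begin{art}
\label{art:special}
A \emph{special $R$-algebra}, or $R$-algebra of formally finite type, is a quotient $A$ of some $R\langle T_1,\ldots,T_m\rangle\pw{S_1,\ldots,S_n}$, with the topology defined by $(\pi,S_1,\ldots,S_n)$.
Its biggest ideal of definition $J(A)$ is its Jacobson radical, and all $R$-algebra morphisms between special $R$-algebras are continuous \cite[Lemma 2.1]{Kap}.
Special $R$-algebras are excellent \cite{Val75,Val76}.
A formal scheme is \emph{special} if it is locally the formal spectrum of a special $R$-algebra.

Let $\cA$ be a semi-affinoid algebra and $X=\sSp\cA$.
A \emph{model} of $\cA$ is a special $R$-subalgebra $A$ with $A[1/\pi]=\cA$, and we then call $\Spf A$ an affine model of $X$.
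The points of $X$ are the maximal ideals of $\cA$; their residue fields are finite over $K$.
The dimension of $X$ is the Krull dimension of $\cA$.
Its irreducible components are the spaces $\sSp(\cA/\fp)$, where $\fp$ is a minimal prime.
We write $\cA^\circ$ for the ring of functions whose absolute value is at most $1$ at every point.
If $\cA$ is reduced, then $\cA^\circ$ is a model, and it is finite over any other model \cite[Corollaries 2.10 and 2.11]{Kap}.
In this case a function vanishing at every point lies in $\bigcap_m\pi^m\cA^\circ=0$.
\end{art}

\begin{lemma}
\label{lemma:dim}
Let $A$ be a model of $\cA$, let $J=J(A)$ and let $d=\dim\cA$.
\begin{enumerate}[(i)]
\item The algebra $\cA$ is affinoid if and only if $V(\pi)=V(J)$ in $\Spec A$.
\item If $\cA$ is a domain, each irreducible component of $V(\pi)$ has dimension $d$ at each of its closed points.
\end{enumerate}
\end{lemma}

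\begin{proof}
A model of an affinoid algebra is topologically of finite type \cite[Corollary 2.15]{Kap}.
Conversely, if $V(\pi)=V(J)$, then $A$ is $\pi$-adically complete and $A/\pi A$ is of finite type over $k$, so $\cA$ is affinoid.

For (ii), note that $A$ is a quotient of a regular domain whose maximal ideals all have the same height.
So its localizations at maximal ideals are catenary domains of a common dimension $e$, in which $\pi$ is a nonzero nonunit.
Inverting $\pi$ in such a local ring, or dividing by a prime minimal over $\pi$, gives a ring of dimension $e-1$.
Hence $d=e-1$ and (ii) follows.
\end{proof}

\begin{lemma}
\label{lemma:normal}
\begin{enumerate}[(i)]
\item Let $A$ be a special $R$-algebra, $J$ an ideal of definition, and $B$ a normal $A$-algebra of finite type.
The $J$-adic completion $\widehat B$ is a finite product of normal domains, indexed by the connected components of $\Spec(B/JB)$.
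\item Let $\cA$ be a reduced semi-affinoid algebra and let $\Spf B$ be an affine open subset of $\Spf\cA^\circ$. Then $B$ is reduced and $B=B[1/\pi]^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $B$ is excellent, $\widehat B$ is normal \cite[IV, 7.8.3 (v)]{EGA}, and its idempotents are those of $B/JB$. This is (i).
Assertion (ii) is \cite[Lemma 6.3]{Mar}.
\end{proof}

\begin{art}
\label{art:cover}
We write $\fX_K$ for the uniformly rigid generic fibre of a special formal scheme $\fX$; thus $(\Spf A)_K=\sSp A[1/\pi]$.
An \emph{admissible blow-up} is the formal blow-up of a coherent ideal which locally contains a power of $\pi$.
It induces an isomorphism on generic fibres.

Let $X$ be semi-affinoid.
An \emph{elementary covering} of $X$ is a family $(\fY_{i,K})_i$, where $(\fY_i)_i$ is a finite affine open covering of an admissible blow-up $\fY$ of an affine model of $X$.
We say that the trivial covering has \emph{depth} $0$.
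A covering of depth $m+1$ is obtained from an elementary covering by replacing each member with one of its coverings of depth $m$.
Since the trivial covering is elementary, depth $m$ implies depth $m+1$.
The coverings of finite depth are the \emph{leaflike} coverings of \cite{Kap}.
We use the following facts from \cite[sections 2 and 3]{Kap}.
\begin{enumerate}[(a)]
\item Coverings of finite depth are admissible, and every admissible covering of $X$ is refined by one of them.
Elementary coverings pull back to elementary coverings under morphisms of semi-affinoid spaces: one extends the morphism to affine models and blows up the inverse image of the ideal.
\item The members of a covering of finite depth, and their finite intersections, are semi-affinoid subdomains.
For a semi-affinoid subdomain $U$, the map $\cO(X)\to\cO(U)$ is flat and induces isomorphisms of completed local rings at the points of $U$.
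In particular $\dim U\leq\dim X$ and, by excellence, $U$ is reduced if $X$ is.
\item A finite $\cO(X)$-module $M$ defines a sheaf $\widetilde M$ with $\widetilde M(U)=M\otimes_{\cO(X)}\cO(U)$ for every semi-affinoid subdomain $U$.
Its augmented \v{C}ech complex for a covering of finite depth is exact.
This is \cite[Theorem 2.41]{Kap} combined with the flatness in (b).
\item A coherent ideal of $\cO_X$ is associated \cite[Theorem 1.3]{Kap}.
\end{enumerate}
Here a module is \emph{associated} if it is isomorphic to some $\widetilde M$, and \emph{coherent} if it is associated on the members of an admissible semi-affinoid covering.
A \emph{vector bundle of rank $r$} is a module which is isomorphic to $\cO^r$ on the members of an admissible covering.
We write $\cE(x)$ for the fibre of a vector bundle $\cE$ at a point $x$.
If $\cE$ is associated, then $\Gamma(X,\cE)\to\cE(x)$ is surjective.
\end{art}

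A coherent module $\cL$ on a special formal scheme $\fY$ has a generic fibre $\cL_K$.
For $\fU\subset\fY$ affine open, the restriction of $\cL_K$ to $\fU_K$ is associated to $\cL(\fU)[1/\pi]$.
In the other direction, a sheaf $\cF$ on $\fY_K$ gives a sheaf $\spe_*\cF\colon\fU\mapsto\cF(\fU_K)$ on $\fY$.

\begin{lemma}
\label{lemma:lattice}
Let $p\colon\fY\to\Spf A$ be an admissible blow-up of an affine model of $X$, and let $\cL$ be a coherent module on $\fY$.
Then $p_*\cL$ is coherent and $\cL_K$ is an associated module on $X$.
\end{lemma}

\begin{proof}
The first assertion is \cite[III, 3.4.2]{EGA}.
The formal scheme $\fY$ is the completion of a projective $A$-scheme $P$ with $P[1/\pi]=\Spec A[1/\pi]$.
By \cite[III, 5.1.4]{EGA}, $\cL$ is the completion of a coherent module $L$ on $P$.
The $A$-module $M=\Gamma(P,L)$ is finite, and the kernel and cokernel of $M\otimes_A\cO_P\to L$ are killed by a power of $\pi$.
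Completion is exact, so the same holds for $M\otimes_A\cO_\fY\to\cL$.
Hence $\cL_K$ is associated to $M[1/\pi]$.
\end{proof}

\section{Vector bundles without sections}
\label{section:nosection}

In this section $r\geq2$ is an integer and $n\geq r$ is a prime number which is invertible in $k$.

\subsection{A transition matrix}

\begin{art}
\label{art:matrix}
Let $B$ be a special $R$-algebra, let $t\in B^\times$ and let $f_1,f_2\in J(B)$.
The binomial series of exponent $1/n$ has coefficients in $\ZZ[1/n]$, so it defines an element
\[ h=(1+f_1t^{-n}+f_2t^n)^{1/n}\in B. \]
Let $a$ be the column vector with entries $h,-1,0,\ldots,0$ and let $b$ be the row vector $(1,h,\ldots,h^{r-1})$, both of length $r$. We set
\[ G=G(t,f_1,f_2)=1+\pi^{-1}f_1\,ab. \]
Since $ba=0$, we have $(ab)^2=0$, so $G\in\GL_r(B[1/\pi])$.
The formation of $G$ commutes with morphisms of special $R$-algebras.
\end{art}

\begin{lemma}
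\label{lemma:key}
Let $B\to O$ be a morphism to a discrete valuation ring in which $\pi$ is a nonzero nonunit and $f_1,f_2$ are units.
Let $L$ and $\kappa$ be the fraction field and the residue field of $O$.
Let $L_1,L_2$ be subfields of $L$, and let $\kappa_i\subset\kappa$ be the residue field of $L_i\cap O$.
Assume that the residues of $t,f_1,f_2$ lie in $\kappa_1\cap\kappa_2$, and that there are valuations $w_i\colon\kappa_i^\times\to\ZZ$ with
\begin{equation}
\label{eq:w}
w_1(t)>0>w_2(t),\qquad 0<w_i(f_j)<n\quad(i,j\in\{1,2\}).
\end{equation}
If $s_1\in L_1^r$ and $s_2\in L_2^r$ satisfy $s_1=Gs_2$, then $s_1=s_2=0$.
\end{lemma}

\begin{proof}
Let $\bar h\in\kappa$ be the residue of $h$.
Its $n$-th power lies in $\kappa_1\cap\kappa_2$, and \eqref{eq:w} gives
\[ w_1(\bar h^n)=w_1(f_1)-nw_1(t),\qquad w_2(\bar h^n)=w_2(f_2)+nw_2(t). \]
Both integers are prime to $n$.
So $\bar h$ has degree $n$ over $\kappa_1$ and over $\kappa_2$.

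Let $|\cdot|$ be an absolute value on $L$ defined by $O$.
Suppose that $s_2\neq0$, and let $\lambda$ be a coordinate of $s_2$ of maximal absolute value.
The residue of $s_2/\lambda$ is a nonzero vector in $\kappa_2^r$.
As $1,\bar h,\ldots,\bar h^{r-1}$ are linearly independent over $\kappa_2$, we get $|bs_2|=|\lambda|$.
Hence $\mu=\pi^{-1}f_1\,bs_2$ satisfies $|\mu|>|\lambda|$, and the vector
\[ s_1/\mu=a+s_2/\mu \]
has the same residue as $a$.
The quotient of the first coordinate of $s_1$ by the second is therefore an element of $L_1\cap O$ with residue $-\bar h$.
This contradicts $\bar h\notin\kappa_1$.
\end{proof}

For matrices close to the identity we have the usual form of Cartan's lemma.

\begin{lemma}
\label{lemma:cartan}
Let $C_1,C_2\subset C$ be $\pi$-adically complete $R$-algebras with $C=C_1+C_2$.
Every $H\in1+\pi M_r(C)$ can be written $H=H_1^{-1}H_2$ with $H_i\in\GL_r(C_i)$.
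\end{lemma}

\begin{proof}
If $m\geq1$ and $N_i\in M_r(C_i)$, then
\[ (1-\pi^mN_1)\bigl(1+\pi^m(N_1+N_2)\bigr)(1-\pi^mN_2)\equiv1 \bmod \pi^{m+1}. \]
Starting from $H$, apply this for $m=1,2,\ldots$
The products of the left factors converge in $\GL_r(C_1)$, and those of the right factors in $\GL_r(C_2)$.
\end{proof}

\subsection{Products of discs}
Let $\fP$ be the formal projective line over $\Spf R\pw S$, with coordinate $t$, so that $\fP_K=\PP^1\times\BB^1$.
Its standard charts have rings $R\langle t\rangle\pw S$ and $R\langle t^{-1}\rangle\pw S$.
Let $\cE_\fP$ be the vector bundle on $\fP_K$ which is trivial on the two charts, with transition matrix $G(t,S,S)$.
Our convention is that a section is a pair of column vectors $(s_1,s_2)$ with $s_1=Gs_2$.

Let $\fW\subset\fP$ be the complement of the point $t=-1$.
Then $\fW=\Spf R\langle T\rangle\pw S$ with $T=t/(1+t)$, and $\fW_K=\EE^1\times\BB^1$, where $\EE^1$ is the closed unit disc.

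\begin{prop}
\label{prop:line}
We have $\Gamma(\fW_K,\cE_\fP)=0$ and $\Gamma(\fP_K,\cE_\fP)=0$.
In particular, the restriction of $\cE_\fP$ to the semi-affinoid space $\EE^1\times\BB^1$ is not associated.
\end{prop}

\begin{proof}
The traces on $\fW$ of the two charts and of their intersection have rings
\begin{gather*}
B_1=R\langle t,(1+t)^{-1}\rangle\pw S,\qquad B_2=R\langle t^{-1},(1+t^{-1})^{-1}\rangle\pw S,\\
B_{12}=R\langle t,t^{-1},(1+t)^{-1}\rangle\pw S.
\end{gather*}
Modulo $\pi$ these rings are domains and the maps $B_i\to B_{12}$ are injective.
So the $\pi$-adic order is a discrete valuation on $L=\Frac B_{12}$, and its restriction to $L_i=\Frac B_i$ has residue field $\kappa_i=\Frac(B_i/\pi B_i)$.
We have $B_1/\pi B_1\subset k\pw{t,S}$ and $B_2/\pi B_2\subset k\pw{t^{-1},S}$.
The orders of power series give valuations $w_1,w_2$ with $w_1(t)=1$, $w_2(t)=-1$ and $w_i(S)=1$.
Lemma \ref{lemma:key} shows that there is no nonzero section on $\fW_K$.
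There is none on $\fP_K$ either, because the ring of the $i$-th chart of $\fP$ injects into $B_i$.
\end{proof}

\begin{art}
\label{art:bidisc}
We next define a vector bundle $\cE_n$ of rank $r$ on $\BB^2$.
The three charts of the blow-up of $\Spf R\pw{S_1,S_2}$ along $(S_1,S_2,\pi^2)$ give the elementary covering
\begin{gather*}
U_1=\{|S_1|\geq|S_2|,\ |S_1|\geq|\pi|^2\},\qquad U_2=\{|S_2|\geq|S_1|,\ |S_2|\geq|\pi|^2\},\\
U_3=\{|S_1|\leq|\pi|^2,\ |S_2|\leq|\pi|^2\}.
\end{gather*}
The function $t=S_2/S_1$ is a unit on the intersection of the first two charts.
This defines $G=G(t,S_1,S_2)\in\GL_r(\cO(U_1\cap U_2))$.

Put $z=S_1/\pi^2$, so that $zt=S_2/\pi^2$. The rings
\[ C_1=R\langle z,t\rangle,\qquad C_2=R\langle zt,t^{-1}\rangle,\qquad C=R\langle z,t,t^{-1}\rangle \]
map compatibly to $\cO(U_1\cap U_3)$, $\cO(U_2\cap U_3)$ and $\cO(U_1\cap U_2\cap U_3)$.
We have $C=C_1+C_2$, because $z^it^{-j}=(zt)^i(t^{-1})^{i+j}$.
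On the triple intersection, $G$ is the image of $G(t,\pi^2z,\pi^2zt)\in1+\pi M_r(C)$.
Lemma \ref{lemma:cartan} thus gives matrices $H_i\in\GL_r(\cO(U_i\cap U_3))$ with $H_1G=H_2$ on the triple intersection.
This is the cocycle condition for the relations
\[ s_1=Gs_2,\qquad s_3=H_1s_1,\qquad s_3=H_2s_2, \]
and we let $\cE_n$ be the vector bundle which they define.
\end{art}

\subsection{The general case}

\begin{theo}
\label{theo:nosection}
Let $X$ be a semi-affinoid space, and let $Y$ be an irreducible component of $X$ which is not affinoid and has dimension $d\geq2$.
For each $r\geq2$ there is a vector bundle $\cE$ of rank $r$ on $X$ whose global sections vanish at every point of $Y$.
In particular $\cE$ is not associated, and $\Gamma(X,\cE)=0$ if $X$ is reduced and irreducible.
\end{theo}

\begin{proof}
The bundle will be $\varphi^*\cE_n$, for a morphism $\varphi\colon X\to\BB^2$ chosen in Step 1 and a prime $n$ chosen in Step 4.

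\emph{Step 1: the morphism.}
Let $\Spf A$ be an affine model of $X$ and let $J=J(A)$.
Let $A_0$ be the image of $A$ in $\cO(Y)$, and let $A'$ be the normalization of $A_0$.
It is finite over $A_0$, so it is a special $R$-algebra with ideal of definition $JA'$.
The space $Y'=\sSp A'[1/\pi]$ has dimension $d$ and maps onto $Y$.

By Lemma \ref{lemma:dim} (i), some irreducible component $D_0$ of $V(\pi)\subset\Spec A_0$ is not contained in $V(J)$.
Choose an irreducible component $D$ of $V(\pi)\subset\Spec A'$ which maps onto $D_0$, and give both their reduced structure.
Let $x$ be a closed point of $D$, with image $x_0$ in $D_0$.
By Lemma \ref{lemma:dim} (ii), the rings $\cO_{D_0,x_0}$ and $\cO_{D,x}$ have dimension $d$.
As $D\to D_0$ is finite, a system of parameters of the first is a system of parameters of the second.
Since $d\geq2$, we can therefore find $u_1,u_2\in A$ which form part of a system of parameters of $\cO_{D,x}$.
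Choose $c\in J$ which does not vanish identically on $D$, and put
\[ f_1=cu_1,\qquad f_2=cu_2. \]
These elements of $J$ are nonzero on $D$.
They define a morphism $R\pw{S_1,S_2}\to A$, hence a morphism $\varphi\colon X\to\BB^2$.

\emph{Step 2: a blow-up.}
Let $P$ be the normalization of the blow-up of the scheme $\Spec A'$ along $(f_1,f_2,\pi^2)$.
For $i=1,2$, let $P_i=\Spec B_i$ be the open subset where $f_i$ generates this ideal, and let $P_{12}=P_1\cap P_2=\Spec B_{12}$.
Put $t=f_2/f_1$. Then $t\in B_1$ and $t^{-1}\in B_2$.

The map $P\to\Spec A'$ is an isomorphism near the generic point of $D$.
Let $D'\subset P$ be the strict transform of $D$, and let $\widetilde D$ be its normalization.
The generic point of $D'$ lies in $P_{12}$.
On the third chart $f_1$ is divisible by $\pi$, so that chart does not meet $D'$.
Thus $D'\subset P_1\cup P_2$, and $t$ defines a morphism $\widetilde D\to\PP^1_k$.

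The image of the proper morphism $\widetilde D\to D\times\PP^1_k$ is the closure of the graph of $u_2/u_1$, which is the blow-up of $D$ along $(u_1,u_2)$.
Its fibre over $x$ is the whole projective line, because parameters are analytically independent \cite[Theorem 14.5]{Mat}.
Hence the fibre of $\widetilde D$ over $x$ has an irreducible component $E$ which maps onto this line.
Choose $e_1,e_2\in E$ with $t(e_1)=0$ and $t(e_2)=\infty$.
Then $e_i$ lies over $P_i$, and the irreducible set $E$ also has points over $P_{12}$.
Moreover $J$ vanishes on $E$, because $x$ is a closed point of $\Spec A'$.

\emph{Step 3: three discrete valuation rings.}
Let $\alpha$ be one of the indices $1$, $2$, $12$; hats denote $J$-adic completions.
Let $\fp_\alpha\subset B_\alpha$ be the height one prime defining $D'$, and let $\Lambda_\alpha$ be the normalization of $B_\alpha/\fp_\alpha$.
So $\Spec\Lambda_\alpha$ is the part of $\widetilde D$ over $P_\alpha$.
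By Lemma \ref{lemma:normal} (i), $\widehat\Lambda_\alpha$ is a product of normal domains indexed by the connected components of $\Spec(\Lambda_\alpha/J\Lambda_\alpha)$.
The nonempty irreducible set $E\cap\Spec\Lambda_\alpha$ lies in one of these components.
Let $\Lambda^E_\alpha$ be the corresponding factor, and let $\kappa_\alpha$ be its fraction field.
By flatness, $\Lambda_\alpha\to\Lambda^E_\alpha$ is injective.

For $i=1,2$, the map $\widehat\Lambda_i\to\widehat\Lambda_{12}$ comes from an open immersion of formal schemes, so it is flat.
The idempotent defining $\Lambda_i^E$ equals $1$ on $E$, hence maps to $1$ in $\Lambda_{12}^E$.
We obtain a flat morphism of domains $\Lambda_i^E\to\Lambda_{12}^E$, and thus an inclusion $\kappa_i\subset\kappa_{12}$.

Let $\fq_\alpha$ be the kernel of $\widehat B_\alpha\to\Lambda_\alpha^E$, and let $O_\alpha$ be the localization of $\widehat B_\alpha$ at $\fq_\alpha$.
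Since $\Lambda_\alpha$ is finite over $B_\alpha$, we have $\widehat\Lambda_\alpha=\Lambda_\alpha\otimes_{B_\alpha}\widehat B_\alpha$.
Choose $\delta\in B_\alpha\setminus\fp_\alpha$ with $(B_\alpha/\fp_\alpha)[1/\delta]=\Lambda_\alpha[1/\delta]$. Then
\[ (\widehat B_\alpha/\fp_\alpha\widehat B_\alpha)[1/\delta]=\widehat\Lambda_\alpha[1/\delta], \]
and $\delta$ is nonzero in $\Lambda^E_\alpha$.
So $\fq_\alpha$ is minimal over $\fp_\alpha\widehat B_\alpha$, with residue field $\kappa_\alpha$.
By flatness it has height one.
Since $\widehat B_\alpha$ is normal by Lemma \ref{lemma:normal} (i), $O_\alpha$ is a discrete valuation ring.
The map $B_\alpha\to O_\alpha$ is flat, hence injective.
Thus $\pi$ is a nonzero nonunit of $O_\alpha$, while $f_1$ and $f_2$ are units.

Put $L_\alpha=\Frac O_\alpha$.
The maps $O_i\to O_{12}$ are local and flat.
Therefore $L_i\subset L_{12}$ and $L_i\cap O_{12}=O_i$.

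\emph{Step 4: the sections.}
The point $e_i$ defines a prime ideal of the Noetherian domain $\Lambda_i^E$.
This prime contains the nonzero elements $f_1,f_2$, and it contains $t$ if $i=1$ and $t^{-1}$ if $i=2$.
The local ring at this prime is dominated by a discrete valuation ring of $\kappa_i$ \cite[II, 7.1.7]{EGA}.
Let $w_i\colon\kappa_i^\times\to\ZZ$ be its valuation.
Nothing so far depends on $n$.
We now choose a prime $n\geq r$, invertible in $k$ and larger than all $w_i(f_j)$.
Then \eqref{eq:w} holds. Let $\cE=\varphi^*\cE_n$, and let $\cE'$ be its pull-back to $Y'$.

It suffices to show that every section $s\in\Gamma(Y',\cE')$ is zero.
The inverse image of $U_i$ in $Y'$ is the generic fibre of the $i$-th chart of the formal blow-up of $\Spf A'$ along $(f_1,f_2,\pi^2)$.
So its algebra maps to $\widehat B_i[1/\pi]$, and hence to $L_i$; likewise for $U_1\cap U_2$ and $L_{12}$.
The coordinates of $s$ give vectors $s_i\in L_i^r$ with $s_1=G(t,f_1,f_2)s_2$.
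By Lemma \ref{lemma:key}, $s_2=0$.

The image of the map $\cE'^\vee\to\cO_{Y'}$ defined by $s$ is a coherent ideal.
By \ref{art:cover} (d), it is associated to an ideal $I$ of $A'[1/\pi]$.
Over $U_2$ it is generated by the coordinates of $s$, so $IL_2=0$.
Since $A'\to B_2\to L_2$ is injective, we get $I=0$, and hence $s=0$.
\end{proof}

\section{Curves and affinoid components}
\label{section:curves}

For the positive part of the main theorem we follow Werner L\"utkebohmert's proof of Kiehl's theorem \cite{Lut}, which builds a formal model of a coherent module one chart at a time.
Kappen observed that this proof fails in general for uniformly rigid spaces \cite[section 3]{Kap}.
The next two lemmas show that it works under the condition
\begin{equation}
\label{eq:star}
\text{every irreducible component of $X$ is affinoid or has dimension at most $1$.}
\end{equation}

\begin{lemma}
\label{lemma:finite}
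Let $X$ be a semi-affinoid space satisfying \eqref{eq:star}, and let $\fY$ be an admissible blow-up of an affine model of $X$.
\begin{enumerate}[(i)]
\item For every affine open $\fU\subset\fY$, the space $\fU_K$ satisfies \eqref{eq:star}.
\item There is a finite set $\Sigma$ of closed points of $\fY$ such that $\pi$ generates an ideal of definition of $\fY\setminus\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\fU_K$ is the union of the closed subspaces $\fU_K\times_XY$, where $Y$ runs through the irreducible components of $X$.
By \ref{art:cover} (a), $\fU_K\times_XY$ is a member of an elementary covering of $Y$.
If $Y$ is affinoid, its models are topologically of finite type, so $\fU_K\times_XY$ is affinoid.
Otherwise it has dimension at most $1$ by \ref{art:cover} (b). This proves (i).

The underlying space of $\fY$ is that of a $k$-scheme of finite type, so closed points of open subsets are closed in $\fY$.
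It is thus enough to prove (ii) for $\fU=\Spf B$. Let $J=J(B)$.
By (i) and Lemma \ref{lemma:dim}, an irreducible component of $V(\pi)\subset\Spec B$ which is not contained in $V(J)$ has dimension at most $1$.
It therefore meets $V(J)$ in finitely many closed points.
Any point of $V(J)$ which lies on no such component has an open neighbourhood in $\Spec B$ where $V(\pi)=V(J)$, that is, where a power of $J$ is contained in $(\pi)$.
\end{proof}

\begin{lemma}
\label{lemma:extend}
Let $\fV$ be a Noetherian formal scheme which is a scheme outside a finite set $\Sigma$ of closed points.
Let $\cN$ be a coherent module on $\fV$ and let $\fU\subset\fV$ be open.
Every coherent submodule $\cN'$ of $\cN|_\fU$ extends to a coherent submodule of $\cN$.
\end{lemma}

\begin{proof}
Put $\fU'=\fV\setminus(\Sigma\cap\fU)$.
Then $\fV=\fU\cup\fU'$, and $\fU\cap\fU'=\fU\setminus\Sigma$ is a Noetherian scheme.
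So some ideal of definition $\cJ$ of $\fV$ vanishes on $\fU\cap\fU'$.
Apply \cite[I, 9.4.7]{EGA} on the Noetherian scheme $(\fU',\cO_{\fU'}/\cJ)$.
It shows that $\cN'|_{\fU\cap\fU'}$ extends to a coherent submodule of $(\cN/\cJ\cN)|_{\fU'}$.
The inverse image of this submodule in $\cN|_{\fU'}$ is coherent and agrees with $\cN'$ on $\fU\cap\fU'$, so the two glue.
\end{proof}

\begin{theo}
\label{theo:main}
Let $X$ be a semi-affinoid $K$-space and let $r\geq2$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every coherent $\cO_X$-module is associated.
\item Every vector bundle of rank $r$ on $X$ is associated.
\item $H^1(X,\cF)=0$ for every coherent $\cO_X$-module $\cF$.
\item Every irreducible component of $X$ is affinoid or has dimension at most $1$.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly (i) implies (ii).
It also implies (iii) by \ref{art:cover} (a) and (c), since $H^1$ agrees with \v{C}ech cohomology.

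Suppose that (iv) fails, and take $Y$ and $\cE$ as in Theorem \ref{theo:nosection}. Then (ii) fails.
Let $y\in Y$ be a point, with maximal ideal $\fm\subset\cO(X)$.
The sheaf $\cE/\fm\cE$ is supported at $y$ and has global sections $\cE(y)\neq0$.
The map $\Gamma(X,\cE)\to\cE(y)$ is zero, so $H^1(X,\fm\cE)\neq0$ and (iii) fails too.

It remains to prove that (iv) implies (i).
A coherent module $\cF$ is associated on the members of a covering of some depth $m$.
We argue by induction on $m$, for all spaces satisfying (iv) at once; the case $m=0$ is trivial.
Let $m>0$, and let the first layer of the covering be given by an affine open covering $\fY_1,\ldots,\fY_l$ of an admissible blow-up $\fY$.
By Lemma \ref{lemma:finite} (i) and the induction hypothesis, $\cF$ is associated on each $\fY_{i,K}$.

Let $\cG=\spe_*\cF$ on $\fY$.
By a lattice over an open subset $\fU$ we mean a coherent $\cO_\fU$-submodule $\cL\subset\cG|_\fU$ with $\cL[1/\pi]=\cG|_\fU$.
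A finite set of generators of $\cF(\fY_{i,K})$ spans a lattice $\cL_i$ over $\fY_i$.
Suppose that we have a lattice $\cL$ over $\fU=\fY_1\cup\cdots\cup\fY_{i-1}$.
Since $\fU\cap\fY_i$ is quasi-compact, we can rescale $\cL_i$ by a power of $\pi$ so that, for some $e\geq1$,
\[ \pi^e\cL_i\subset\cL\subset\cL_i\quad\text{on }\fU\cap\fY_i. \]
By Lemma \ref{lemma:finite} (ii), the closed formal subscheme of $\fY_i$ defined by $\pi^e$ is a scheme outside finitely many closed points.
By Lemma \ref{lemma:extend}, $\cL/\pi^e\cL_i$ extends from $\fU\cap\fY_i$ to a coherent submodule of $\cL_i/\pi^e\cL_i$.
Its inverse image in $\cL_i$ glues with $\cL$ to a lattice over $\fU\cup\fY_i$.

In this way we obtain a lattice $\cL$ over $\fY$.
As $\cF$ is associated on each $\fY_{i,K}$, we have $\cF=\cL_K$.
Lemma \ref{lemma:lattice} shows that $\cF$ is associated.
\end{proof}

\begin{cor}
\label{cor:image}
Let $q\colon\PP^1\times\BB^1\to\BB^1$ be the projection.
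The direct image $q_*\cE_\fP$ of the vector bundle of Proposition \ref{prop:line} is not coherent.
\end{cor}

\begin{proof}
If it were coherent, it would be associated by Theorem \ref{theo:main}, hence zero by Proposition \ref{prop:line}.
Consider the disc $V=\{|S|\leq|\pi|^2\}$, with coordinate $z=S/\pi^2$.
Over $V$ the transition matrix of $\cE_\fP$ lies in $1+\pi M_r(R\langle z,t,t^{-1}\rangle)$.
Lemma \ref{lemma:cartan}, applied to the subrings $R\langle z,t\rangle$ and $R\langle z,t^{-1}\rangle$, shows that $\cE_\fP$ is trivial on $q^{-1}(V)$.
So $(q_*\cE_\fP)(V)\neq0$.
\end{proof}

\section{Integral structures and formal models}
\label{section:integral}

\begin{defi}
Let $\cE$ be a vector bundle of rank $r$ on a uniformly rigid space $X$.
An \emph{integral structure} on $\cE$ is an $\cO_X^\circ$-submodule $\cE^\circ\subset\cE$ such that the pair $(\cE,\cE^\circ)$ is isomorphic to $(\cO^r,(\cO^\circ)^r)$ on the members of an admissible covering.
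\end{defi}

Such a structure exists if and only if $\cE$ can be defined by transition matrices in $\GL_r(\cO_X^\circ)$.

\begin{lemma}
\label{lemma:fitting}
Let $\cL$ be a coherent module on an $R$-flat special formal scheme $\fY$.
If $\cL_K$ is a vector bundle of rank $r$, then it has an integral structure.
\end{lemma}

\begin{proof}
For $\fU\subset\fY$ affine open, $\cL(\fU)[1/\pi]$ is projective of rank $r$, by \ref{art:cover} (b) and faithfully flat descent.
So the $r$-th Fitting ideal of $\cL$ locally contains a power of $\pi$.
Let $p\colon\fY'\to\fY$ be its blow-up.
The quotient of $p^*\cL$ by its $\pi$-power torsion is locally free of rank $r$ \cite[I, 5.4.3]{RG}, and its generic fibre is $\cL_K$.
Its transition matrices lie in $\GL_r(\cO_{\fY'})$, hence in $\GL_r(\cO^\circ)$.
\end{proof}

\begin{theo}
\label{theo:integral}
A vector bundle $\cE$ of rank $r$ on a reduced semi-affinoid space $X$ is associated if and only if it has an integral structure.
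For every integral structure $\cE^\circ$ and every affine model $\fX$ of $X$, the $\cO_\fX$-module $\spe_*\cE^\circ$ is coherent.
\end{theo}

\begin{proof}
An associated module is the generic fibre of a coherent module on an affine model.
So an associated vector bundle has an integral structure, by Lemma \ref{lemma:fitting}.

Conversely, let $(\cE,\cE^\circ)$ be trivial on a covering of depth $m$.
We show by induction on $m$, for all reduced $X$ at once, that $\cE$ is associated and that $\spe_*\cE^\circ$ is coherent on every affine model.
The model $\fX^\circ=\Spf\cO(X)^\circ$ is finite over every affine model, so it suffices to check coherence on $\fX^\circ$.
For $m=0$ this follows from Lemma \ref{lemma:normal} (ii), which says that $\spe_*\cO_X^\circ=\cO_{\fX^\circ}$.

Let $m>0$.
Pulling back to $\fX^\circ$ as in \ref{art:cover} (a), we can represent the first layer of the covering by an affine open covering $(\fY_i)$ of an admissible blow-up $p\colon\fY\to\fX^\circ$.
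Let $\cL=\spe_*\cE^\circ$ on $\fY$.
The spaces $\fY_{i,K}$ are reduced.
By the induction hypothesis, $\cL$ is coherent and $\cE$ is associated on each $\fY_{i,K}$.
Semi-affinoid functions are bounded and the trivializing covering is finite, so any section of $\cE$ on $\fY_{i,K}$ lies in $\cE^\circ$ after multiplication by a power of $\pi$.
Hence $\cL_K=\cE$.
By Lemma \ref{lemma:lattice}, $\cE$ is associated, and $p_*\cL$, which is $\spe_*\cE^\circ$ on $\fX^\circ$, is coherent.
\end{proof}

For a vector bundle $\cE$ on $X$, let $\PP(\cE\oplus\cO_X)$ be the bundle of rank one quotients of $\cE\oplus\cO_X$.
It is a uniformly rigid space, glued from finitely many products $U\times\PP^r$.

\begin{cor}
\label{cor:nomodel}
Let $X$ be a reduced semi-affinoid space, and let $\cE$ be a vector bundle of rank $r$ on $X$ which is not associated.
Then $Z=\PP(\cE\oplus\cO_X)$ is not isomorphic to the generic fibre of any special formal scheme.
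\end{cor}

\begin{proof}
Suppose that $Z=\fZ_K$. We may assume that $\fZ$ is $R$-flat.
The quotient $\cE\oplus\cO_X\to\cO_X$ defines a section $X\to Z$.
It is cut out by a coherent ideal $\cI$, and $\cI/\cI^2\simeq\cE$.

Let $\fU=\Spf B$ be an affine open subset of $\fZ$.
By \ref{art:cover} (d), $\cI$ is associated on $\fU_K$ to an ideal $I$ of $B[1/\pi]$.
The kernel of $B\to B[1/\pi]/I$ is compatible with restriction to smaller affine open subsets, because the restriction maps are flat.
So these kernels define a coherent ideal $\fI\subset\cO_\fZ$.
The closed formal subscheme which it defines is $R$-flat and has generic fibre $X$.
It carries the coherent module $\fI/\fI^2$, whose generic fibre is $\cE$.
By Lemma \ref{lemma:fitting} and Theorem \ref{theo:integral}, $\cE$ is associated, a contradiction.
\end{proof}

\section{Additional remarks}
\label{section:remarks}

\subsection{Line bundles}
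The matrix of \ref{art:matrix} needs $r\geq2$.
In rank one there are examples of a different kind, obtained by multiplying by $\pi$ along a loop.
This is a familiar way of producing objects without a lattice; compare the examples in \cite[\S 8.5]{KL1}.

\begin{example}
\label{ex:triangle}
Put $x_3=1-x_1-x_2$, and let $\fX$ be the completion of $\Spf R\langle x_1,x_2\rangle$ along the triangle $x_1x_2x_3=0$ of its special fibre.
Then $X=\fX_K$ is the tube $\{|x_1x_2x_3|<1\}$ in the closed bidisc.
The open subsets $\fU_i=\{x_i\neq0\}$ cover $\fX$.
They and their pairwise intersections are nonempty and connected, and their triple intersection is empty.
So there is a line bundle $\cL$ on $X$, trivial on each $\fU_{i,K}$, whose sections are the triples satisfying
\[ s_1=s_2,\qquad s_2=s_3,\qquad s_3=\pi s_1 \]
on the respective intersections.

By Lemma \ref{lemma:normal} (i), the rings of the $\fU_i$ and of the $\fU_i\cap\fU_j$ are domains modulo $\pi$.
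The restriction maps are flat, so they are injective modulo $\pi$ and preserve the $\pi$-adic order $v$.
A section of $\cL$ thus satisfies $v(s_1)=v(s_2)=v(s_3)=v(s_1)+1$, so it is zero.
The same argument applies to every nonzero power of $\cL$, and none of them is associated.
\end{example}

We have not determined the semi-affinoid spaces on which all line bundles are associated.

\subsection{Descent}
On an $R$-flat formal scheme which is topologically of finite type, coherent modules with $\pi$ inverted satisfy faithfully flat descent; see \cite{BG}.
Proposition \ref{prop:line} shows that for special formal schemes they need not even satisfy Zariski descent.
Indeed, let $A=R\langle T\rangle\pw S$, and cover $\Spf A$ by the two formal open subsets $\{T\neq1\}$ and $\{T\neq0\}$.
The matrix $G(t,S,S)$ glues free modules of rank $r$ over $A_{\{1-T\}}[1/\pi]$ and $A_{\{T\}}[1/\pi]$, and this datum comes from no $A[1/\pi]$-module.

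By Aise Johan de Jong's theorem \cite[Theorem 7.4.1]{dJ}, these two rings consist of all bounded analytic functions on the corresponding rigid spaces.
So the equation $s_1=Gs_2$ has no nonzero bounded analytic solution.
It has many unbounded ones, because the rigid space underlying $\EE^1\times\BB^1$ is quasi-Stein and Kiehl's Theorem A applies to it \cite{KieAB}.

\end{document}
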